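\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title[Maximum entropy for tree cycles in any period]{The tree cycles with maximum entropy are interval cycles for any period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an integer $n\ge3$ and consider the $n$-periodic patterns of continuous maps on all trees. We prove that those of maximum topological entropy are interval patterns. Together with the known results for the interval, this solves the maximum entropy problem for trees for every odd $n$ and every multiple of $4$, and reduces it to the interval for the remaining periods. For odd $n$ the maximal pattern is unique, and we give its entropy in closed form. For all $n$ the maximum is $\log(2n/\pi)+O(n^{-2})$. We also determine, for every $n$, the tree patterns of maximum entropy given by arbitrary permutations of $n$ points. When $n$ is even, their entropy is $\log\cot(\pi/2n)$.
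\end{abstract}

\maketitle

\section{Introduction}\label{S1}
Since Sharkovskii's Theorem \cite{shar}, a guiding question of Combinatorial Dynamics has been how much of the behaviour of a map can be read from one periodic orbit. The information carried by the orbit is its \emph{pattern}. For a map of the interval this is the cyclic permutation induced on the points of the orbit, listed from left to right \cite{biblia,mn}.

For trees, the corresponding notion is due to Alsed\`a, Guaschi, Los, Ma\~nosas and Mumbr\'u \cite{aglmm}. The pattern of an orbit $P$ records the action of the map on $P$, together with the pairs of points of $P$ that are not separated by a third one. The tree itself is not fixed. When $P$ is contained in an interval we speak of an \emph{interval pattern}. The \emph{entropy} $h(\mathcal P)$ of a pattern $\mathcal P$ is the infimum of the topological entropies \cite{AKM} of the maps that exhibit it. Thus it measures the complexity that the orbit forces.

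There are finitely many patterns of a given period $n$, so there are two basic extremal problems. The first asks for the least positive entropy. It was solved for prime powers by Alsed\`a, Juher and Ma\~nosas \cite{ajm}, and for all periods by Juher, Ma\~nosas and Rojas \cite{jmr}. The minimum is the logarithm of the largest real root of $x^n-2x-1$, and it is attained on a star with $n-1$ branches.

This paper is about the second problem, which asks for the largest entropy. For the interval it was raised by Misiurewicz and Nitecki \cite{mn}. Let $H_n$ be the maximum entropy of an $n$-periodic \emph{interval} pattern. They showed that $e^{H_n}/n\to2/\pi$. For odd $n$, Geller and Tolosa \cite{GT} proved that an explicit cycle $\gamma_n$ is maximal, and Geller and Weiss \cite{GW} proved its uniqueness. The periods $n=4k$ were settled in the memoir of King and Strantzen \cite{KS}. For $n=4k+2$, Alsed\`a, Juher and King \cite{ajk} found the maximal cycles by computer up to $n=18$.

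Much less was known for trees. Alsed\`a, Juher, King and Ma\~nosas \cite{ajkm} obtained three necessary conditions for a pattern to be maximal: it has no block structure, all branching points belong to the orbit, and all points of the orbit are turning points. The second condition bounds the entropy by $\log(n-1)$. The description of the maximal patterns is stated as an open problem in \cite{jmr}, and the question is recalled in \cite{jmr2}. As far as we know, not even the asymptotic value of the maximum had been determined.

Our main result says that, in contrast with the minimum, the maximum is never attained by an orbit that spans a branched tree.

\begin{MainTheorem}\label{A}
Let $n\ge3$. The $n$-periodic tree patterns of maximum entropy are exactly the $n$-periodic interval patterns of maximum entropy. Moreover, if $P$ is a set of $n$ points of a tree $T$ that is not contained in an interval, then every cyclic permutation of $P$ extends to a continuous map $f\colon T\to T$ with $h(f)<H_n$.
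\end{MainTheorem}

In the second statement the tree is not modified. So the theorem also applies when the tree is regarded as part of the pattern, as in \cite{bald2,bern}. To state its consequences, set
\[
\kappa_n:=\cot\frac{\pi}{2n},\qquad
\nu_n:=\frac{\cos\frac\pi n+\sqrt{1+\bigl(1-\cos\frac\pi n\bigr)^2}}{2\sin\frac{\pi}{2n}}.
\]

\begin{MainCorollary}\label{B}
Let $n\ge3$.
\begin{enumerate}
\item If $n$ is odd, the Geller--Tolosa cycle $\gamma_n$ is the only $n$-periodic tree pattern of maximum entropy. Its entropy is $\log\nu_n$.
\item If $n$ is a multiple of $4$, the King--Strantzen cycles of period $n$ have maximum entropy among all $n$-periodic tree patterns.
\item For every $n$, the maximum entropy of an $n$-periodic tree pattern lies between $\log(\kappa_n\cos\frac\pi n)$ and $\log\kappa_n$. In particular, it is $\log(2n/\pi)+O(n^{-2})$.
\end{enumerate}
\end{MainCorollary}

For $n=4k+2$, Theorem~\ref{A} shows that the problem for trees is the same as the problem for the interval. It therefore extends the results of \cite{ajk} for $n=6,10,14,18$ to all trees. We do not determine the maximal interval cycles for the larger periods of this form.

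Misiurewicz and Nitecki also asked their question for permutations that need not be cyclic. On the interval, the answer is in \cite{GT,GW} for odd $n$. For even $n$ it is due to Geller and Zhang \cite{GZ} and King \cite{K1,K2}, and it consists of two permutations $\varphi_n^+$ and $\varphi_n^-$, which are described in Section~\ref{S7}. For trees we obtain a complete answer.

\begin{MainTheorem}\label{C}
Let $\mathcal P$ be a tree pattern given by a permutation of $n\ge3$ points.
\begin{enumerate}
\item If $n$ is odd, then $h(\mathcal P)\le\log\nu_n$, with equality if and only if $\mathcal P$ is the interval pattern $\gamma_n$.
\item If $n$ is even, then $h(\mathcal P)\le\log\kappa_n$, with equality if and only if $\mathcal P$ is one of the interval patterns $\varphi_n^\pm$.
\end{enumerate}
\end{MainTheorem}

The paper has the following structure. Section~\ref{S2} fixes the terminology and reduces the problem to permutations of the nodes of a combinatorial tree. In Section~\ref{S3} we outline the proof of Theorem~\ref{A} and state its central step, Theorem~\ref{D}. Section~\ref{S4} contains an inequality of Wirtinger type for trees, which is turned into an entropy bound in Section~\ref{S5}. Theorem~\ref{D} is proved in Section~\ref{S6}. In Section~\ref{S7} we estimate the entropy of some interval cycles. The main results are deduced in Sections~\ref{S8} and~\ref{S9}. The proof of Theorem~\ref{A} uses none of the maximality results quoted above.

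\section{Patterns and simplicial models}\label{S2}
By a \emph{tree} we mean a space homeomorphic to a finite connected graph without circuits. The \emph{valence} of a point $x$ of a tree $T$ is the number of components of $T\setminus\{x\}$. Points of valence $1$ are \emph{endpoints}, and points of valence at least $3$ are \emph{branching points}. The arc from $x$ to $y$ is denoted by $[x,y]$.

A \emph{model} is a triple $(T,P,f)$, where $f$ is a continuous self-map of the tree $T$ and $P$ is a finite invariant set containing all endpoints. Distinct points $x,y\in P$ are \emph{consecutive} if $[x,y]\cap P=\{x,y\}$. Two models $(T,P,f)$ and $(T',P',f')$ have the same \emph{pattern} if some bijection $P\to P'$ conjugates $f|_P$ to $f'|_{P'}$ and matches the pairs of consecutive points. Throughout, $f|_P$ is a permutation. The pattern is \emph{$n$-periodic} if this permutation is a cycle of length $n$.

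An interval pattern is thus a permutation of $\{1,\dots,n\}$, up to conjugation by the reflection $i\mapsto n+1-i$. We write such a permutation as the list of its values.

We will use the standard formula for the entropy of a Markov map \cite{bgmy,biblia}. Let $Q\subset T$ be a finite $f$-invariant set that contains the endpoints and the branching points. The closures of the components of $T\setminus Q$ are the \emph{$Q$-basic intervals}. If $f$ is injective or constant on each of them, then $h(f)=\log\max\{1,\lambda\}$, where $\lambda$ is the spectral radius of the $0$--$1$ matrix that records the inclusions $f(I)\supset I'$ between basic intervals.

A \emph{simplicial model} is a pair $(G,\sigma)$, where $G$ is a combinatorial tree on a set $P$ of $n\ge2$ \emph{nodes} and $\sigma$ is a permutation of $P$. We also regard $G$ as a topological tree. Its \emph{edges} are the $n-1$ arcs $xy$ that join adjacent nodes. The edge $xy$ \emph{covers} the edge $e$ if $e\subset[\sigma(x),\sigma(y)]$. Let $M(G,\sigma)$ be the matrix whose $(e,e')$ entry is $1$ if $e$ covers $e'$ and $0$ otherwise, and let $\lambda(G,\sigma)\ge1$ be its spectral radius. If $G$ is a path, then $(G,\sigma)$ defines an interval pattern, and the entropy of this pattern is $\log\lambda(G,\sigma)$ \cite{biblia}.

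A column vector $\ell\ge0$ indexed by the edges is a choice of lengths. It defines a pseudometric $d$ on $G$, and
\begin{equation}\label{lengths}
\bigl(M(G,\sigma)\,\ell\bigr)_{xy}=d(\sigma(x),\sigma(y)).
\end{equation}

\begin{remark}\label{PF}
We recall some facts from Perron--Frobenius theory \cite{Minc}. Let $M$ be a nonnegative matrix with spectral radius $\lambda$. If $M\ell\ge t\ell$ for a nonzero vector $\ell\ge0$, then $\lambda\ge t$. If $M\ell\le t\ell$ for a positive vector $\ell$, then $\lambda\le t$. Suppose that $M$ is irreducible. Then $\lambda$ has a positive eigenvector, and in both situations above $\lambda=t$ is possible only if $\ell$ is positive and $M\ell=t\ell$. The same statements hold for row vectors.
\end{remark}

That maximal periodic patterns are simplicial was proved in \cite{ajkm}. We need the following elementary variant, which keeps the tree fixed and does not lose its branching.

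\begin{lemma}\label{simplicial}
Let $P$ be a set of $n\ge2$ points of a tree $T$ and let $\sigma$ be a permutation of $P$. There are a combinatorial tree $G$ with node set $P$ and a continuous extension $f\colon T\to T$ of $\sigma$ such that $h(f)=\log\lambda(G,\sigma)$. If $n\ge4$ and $P$ is not contained in an interval, then $G$ can be chosen not to be a path.
\end{lemma}
\begin{proof}
We may assume that $T$ is the smallest subtree containing $P$, since precomposing with the retraction onto this subtree does not change the entropy. Let $Q$ be the union of $P$ and the set of branching points, and choose $x_0\in P$. For $y\in P\setminus\{x_0\}$, let $y^-$ be the point of $P\cap[x_0,y]$ consecutive to $y$, and let $I_y$ be the $Q$-basic interval with $y\in I_y\subset[y^-,y]$. Let $G$ be the tree with edges $y^-y$.

Removing the $n-1$ intervals $I_y$, except for their ends, leaves $n$ subtrees. Each of them contains one point of $P$, and collapsing them gives $G$. Define $f$ to be constantly equal to $\sigma(x)$ on the subtree that contains $x\in P$, and to map each $I_y$ homeomorphically onto $[\sigma(y^-),\sigma(y)]$. In the Markov matrix of $f$, the submatrix indexed by the intervals $I_y$ is $M(G,\sigma)$, and the other rows vanish. Hence $h(f)=\log\lambda(G,\sigma)$.

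For the last statement it suffices to choose $x_0$ consecutive to at least three points. Let $b$ be a branching point. If $b\in P$, take $x_0=b$. Otherwise, the boundary $C$ of the component of $T\setminus P$ containing $b$ consists of at least three pairwise consecutive points of $P$. If $C=P$, any $x_0$ will do because $n\ge4$. If $C\ne P$, some $x_0\in C$ is also consecutive to a point outside $C$.
\end{proof}

\section{Strategy of the proof of Theorem~\ref{A}}\label{S3}
By Lemma~\ref{simplicial}, we have to show that a simplicial model on a branched tree has smaller spectral radius than some interval cycle. We split the models according to the threshold
\[
\tau_n:=\sqrt{\kappa_{n-1}^2+\frac{n-1}{2}}\qquad(n\ge4).
\]
In Section~\ref{S7} we will see that $H_n>\log\tau_n$ for $n\ge5$, so the models below the threshold can be discarded. Above it, the tree can be straightened without changing the permutation.

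\begin{MainTheorem}\label{D}
Let $(G,\sigma)$ be a simplicial model with $n\ge5$ nodes and $\lambda(G,\sigma)>\tau_n$. If $G$ is not a path, then there is a path $L$ with the same nodes such that $\lambda(L,\sigma)>\lambda(G,\sigma)$.
\end{MainTheorem}

To prove it, we give $G$ a metric in which every edge is stretched by the factor $\lambda=\lambda(G,\sigma)$, as in the constant slope models of Parry \cite{parry}. We then consider the vector $r$ of distances from the nodes to their barycenter. Since $\sigma$ is a permutation, $r\circ\sigma$ and $r$ have the same Euclidean norm. On the other hand, $\lambda r$ is controlled by a discrete primitive of $r\circ\sigma$. A Wirtinger inequality then gives $\lambda\le\kappa_n$.

A closer analysis shows that two configurations force $\lambda\le\tau_n$. One is a branching at the barycenter. The other is an edge whose image approaches the barycenter and turns into another branch before reaching it. When neither occurs, we can detach an endpoint and attach it to a farther one, and this increases the spectral radius.

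The following estimate measures the room between $\tau_n$ and $\kappa_n$.

\begin{lemma}\label{numbers}
We have $n/2\le\kappa_n<2n/\pi$ for $n\ge2$, and $\kappa_n^2-\tau_n^2>0.31\,n$ for $n\ge4$.
\end{lemma}
\begin{proof}
The first claim follows from $y<\tan y\le4y/\pi$ on $(0,\pi/4]$. For the second, write $\kappa_n^2=4n^2/\pi^2-1+g(\pi/2n)$ with $g(y)=1/\sin^2y-1/y^2$. The function $g$ is increasing on $(0,\pi)$, since its Taylor coefficients are nonnegative. Moreover, $g(0^+)=1/3$ and $g(\pi/6)<1/3+0.02$. Therefore
\[
\kappa_n^2-\tau_n^2>\frac{4(2n-1)}{\pi^2}-0.02-\frac{n-1}2>0.31\,n.\qedhere
\]
\end{proof}

\section{A Wirtinger inequality on trees}\label{S4}
For real functions on a finite set, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean scalar product and norm. The first lemma is a discrete Wirtinger inequality with a boundary term. Such inequalities are classical for sequences \cite{FTT}, and we prove this one by the usual completion of squares.

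\begin{lemma}\label{chain}
Let $(F,\preceq)$ be a partially ordered set with $m\ge1$ elements, and let $\omega\colon F\to[0,\infty)$ have sum $S$. Set $w(x)=\omega(x)+2\sum_{y\succ x}\omega(y)$. If $0<m\theta<\pi$ and $\kappa=\cot(\theta/2)$, then
\[
\|w\|^2\le\kappa^2\|\omega\|^2-2\kappa S^2\cot(m\theta).
\]
\end{lemma}
\begin{proof}
Enumerate $F=\{x_1,\dots,x_m\}$ so that $x_j\succ x_i$ implies $j<i$. Put $Y_0=0$ and $Y_i=\omega(x_1)+\dots+\omega(x_i)$. Then $0\le w(x_i)\le Y_i+Y_{i-1}$. Hence $\kappa^2\|\omega\|^2-\|w\|^2\ge2\kappa\sum_iD_i$, where
\[
D_i:=\frac{\kappa^2(Y_i-Y_{i-1})^2-(Y_i+Y_{i-1})^2}{2\kappa}
=(Y_i^2+Y_{i-1}^2)\cot\theta-\frac{2Y_iY_{i-1}}{\sin\theta}.
\]
We have $D_1=Y_1^2\cot\theta$. For $2\le i\le m$, with $s_i=\sin(i\theta)>0$,
\[
D_i=Y_i^2\cot(i\theta)-Y_{i-1}^2\cot((i-1)\theta)+\frac{(s_{i-1}Y_i-s_iY_{i-1})^2}{s_1s_{i-1}s_i}.
\]
Adding up gives $\sum_iD_i\ge S^2\cot(m\theta)$.
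\end{proof}

Let $G$ be a combinatorial tree with node set $P$, and let $c$ be a point of $G$, not necessarily a node. A \emph{weight} is a function $\omega\colon P\to[0,\infty)$ with positive sum $\Omega$. It is \emph{balanced at $c$} if every component of $G\setminus\{c\}$ has weight at most $\Omega/2$ and, in case $c$ is a node, $\omega(c)=0$. This forces the valence of $c$ to be at least $2$. If the valence is $2$, both components have weight $\Omega/2$.

Write $x\preceq y$ when $x\in[c,y]$. An end $y$ of an edge $e$ is an \emph{outer end} of $e$ if $[c,y]$ meets $e$ in more than one point. An edge has exactly one outer end, unless $c$ lies strictly between its ends, in which case both are outer. Every node different from $c$ is an outer end of exactly one edge.

Given a weight $\omega$ balanced at $c$, define
\[
W_e:=\sum_{x\succeq y}\omega(x)\quad\text{($y$ an outer end of $e$)},\qquad w(x):=\sum_{e\ni x}W_e .
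\]
If $e$ has two outer ends, both give $W_e=\Omega/2$. We call $w$ the \emph{load} of $\omega$. From the definitions,
\begin{equation}\label{load}
w(x)=\omega(x)+2\sum_{y\succ x}\omega(y)\quad\text{for }x\ne c,\qquad w(c)=\Omega\quad\text{if }c\in P.
\end{equation}
In particular,
\begin{equation}\label{outer}
w(y)\le2W_e\quad\text{if $y$ is an outer end of $e$.}
\end{equation}
Moreover, for any lengths $\ell$, counting the contribution of each edge gives
\begin{equation}\label{flow}
\sum_{x\in P}\omega(x)\,d(c,x)=\sum_eW_e\,\ell_e .
\end{equation}

\begin{proposition}\label{wirtinger}
Let $G$ have $n$ nodes, let $\omega$ be a weight balanced at $c$, and let $w$ be its load. Then $\|w\|\le\kappa_n\|\omega\|$. If $c$ is a branching point, then $\|w\|\le\tau_n\|\omega\|$.
\end{proposition}
\begin{proof}
Suppose first that $c$ has valence $2$. Let $F_1,F_2$ be the sets of nodes in the two components of $G\setminus\{c\}$. If $c$ is a node, add it to $F_1$ as its least element. Both sets have weight $\Omega/2$, and by \eqref{load} the load is given on each of them by the formula in Lemma~\ref{chain}. Apply that lemma to $F_1$ and $F_2$ with $\theta=\pi/n$. Since $|F_1|\theta+|F_2|\theta=\pi$, the two cotangents cancel and we get $\|w\|^2\le\kappa_n^2\|\omega\|^2$.

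Suppose now that $c$ is a branching point, so that $c\in P$ and $n\ge4$. As $\tau_n<\kappa_n$, it is enough to prove the second statement. We can arrange the components of $G\setminus\{c\}$ in three nonempty groups, each of weight at most $\Omega/2$: as long as there are four or more groups, merge the two lightest. Let the $i$-th group have $m_i$ nodes and weight $S_i$. Put
\[
\theta=\frac{\pi}{n-1},\qquad\mu=\cot\frac\theta2=\kappa_{n-1},\qquad a_i=m_i\theta,\qquad Z=\sum_{i=1}^3S_i^2\cot a_i .
\]
Then $a_1+a_2+a_3=\pi$. By \eqref{load} and Lemma~\ref{chain},
\begin{equation}\label{three}
\|w\|^2\le\Omega^2+\mu^2\|\omega\|^2-2\mu Z .
\end{equation}
We claim that $Z\ge\Omega^2/(4\mu)$.

\smallskip\noindent\emph{Case 1. All the angles $a_i$ are smaller than $\pi/2$.}
Then $2m_i\le n-2$, so $a_i\le\pi/2-\theta/2$ and $\cot a_i\ge1/\mu$. Hence $Z\ge(S_1^2+S_2^2+S_3^2)/\mu\ge\Omega^2/(3\mu)$.

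\smallskip\noindent\emph{Case 2. One of the angles, say $a_1$, is at least $\pi/2$.}
Set $t_i=\cot a_i$ and $S=S_2+S_3$. Then $S\ge\Omega/2\ge S_1$. Also, $0<t_2,t_3\le\cot\theta<\mu/2$ and $t_1=(1-t_2t_3)/(t_2+t_3)\le0$. By the Cauchy--Schwarz inequality,
\[
Z\ge t_1S^2+\frac{t_2t_3}{t_2+t_3}S^2=\frac{S^2}{t_2+t_3}\ge\frac{\Omega^2}{4\mu}.
\]

This proves the claim. Since $\omega(c)=0$, we have $\Omega^2\le(n-1)\|\omega\|^2$. So \eqref{three} gives $\|w\|^2\le\mu^2\|\omega\|^2+\Omega^2/2\le\tau_n^2\|\omega\|^2$.
\end{proof}

\section{Barycenters and a bound for the entropy}\label{S5}
Balanced weights will come from barycenters. Let $G$ be a combinatorial tree with a set $P$ of $n$ nodes and with positive edge lengths. For $X\subset P$ with $|X|\ge2$, a \emph{barycenter} of $X$ is a point of $G$ that minimizes
\[
\Phi_X(z):=\sum_{x\in X}d(z,x)^2 .
\]
The next lemma is a form of the variance inequality in spaces of nonpositive curvature \cite{sturm}.

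\begin{lemma}\label{bary}
The following statements hold.
\begin{enumerate}
\item If $c$ is a barycenter of $X$, the weight equal to $d(c,\cdot)$ on $X$ and to $0$ on $P\setminus X$ is balanced at $c$.
\item Let $n\ge3$, let $c$ be a barycenter of $P$, let $q\in P\setminus\{c\}$, and let $c^*$ be a barycenter of $P\setminus\{q\}$. Then $c^*$ is not in the component of $G\setminus\{c\}$ that contains $q$, and
\[
\Phi_{P\setminus\{q\}}(c^*)\ge\Phi_P(c)-\frac n{n-1}\,d(c,q)^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For any point $c$ and any component $K$ of $G\setminus\{c\}$, set
\[
\Delta_X(K)=\sum_{x\in X\setminus K}d(c,x)-\sum_{x\in X\cap K}d(c,x).
\]
Let $z\in K$ and $s=d(c,z)$. Then $d(z,x)=d(c,x)+s$ for $x\notin K$, and $d(z,x)\ge|d(c,x)-s|$ for $x\in K$. Therefore
\begin{equation}\label{convex}
\Phi_X(z)\ge\Phi_X(c)+2s\Delta_X(K)+|X|s^2,
\end{equation}
with equality for small $s$. If $c$ is a barycenter of $X$, it follows that $\Delta_X(K)\ge0$ for all $K$. This is (a).

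In (b), the component $K$ containing $q$ satisfies $\Delta_{P\setminus\{q\}}(K)>\Delta_P(K)\ge0$. So $c^*\notin K$ by \eqref{convex}. Now put $s=d(c,c^*)$ and $\rho=d(c,q)$. Using \eqref{convex} with $X=P$,
\[
\Phi_{P\setminus\{q\}}(c^*)\ge\Phi_P(c)+ns^2-(\rho+s)^2\ge\Phi_P(c)-\frac{n}{n-1}\rho^2.\qedhere
\]
\end{proof}

\begin{remark}[{\bf Standing notation}]\label{standing}
Let $(G,\sigma)$ be a simplicial model whose matrix is irreducible, and put $\lambda=\lambda(G,\sigma)$. We always take as lengths a positive eigenvector $\ell$ for $\lambda$. We let $c$ be a barycenter of $P$ and define, for $x\in P$,
\[
r(x)=d(c,x),\qquad u(x)=r(\sigma(x)),\qquad V=\|r\|^2=\|u\|^2 .
\]
By \eqref{lengths} and the triangle inequality, every edge $xy$ satisfies
\begin{equation}\label{edge}
\lambda\,\ell_{xy}=d(\sigma(x),\sigma(y))\le u(x)+u(y).
\end{equation}
\end{remark}

In the reducible case below we use the relation between reducible matrices and block structures, which is studied in \cite{reducibility}.

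\begin{proposition}\label{upper}
Let $(G,\sigma)$ be a simplicial model with $n$ nodes, and set $M=M(G,\sigma)$ and $\lambda=\lambda(G,\sigma)$. Then $\lambda\le\kappa_n$. Moreover:
\begin{enumerate}
\item If $M$ is irreducible and the barycenter $c$ is a branching point, then $\lambda\le\tau_n$.
\item If $M$ is reducible, then $\lambda\le\kappa_{n-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $M$ is irreducible. The weight $r$ is balanced at $c$ by Lemma~\ref{bary}(a). Let $w$ be its load. By \eqref{flow} and \eqref{edge},
\[
\lambda V=\sum_eW_e\,\lambda\ell_e\le\langle w,u\rangle\le\|w\|\sqrt V .
\]
Proposition~\ref{wirtinger} gives $\lambda\le\kappa_n$, and also (a).

It remains to prove (b). For $n=2$ the matrix $M=(1)$ is irreducible. So let $n\ge3$ and assume inductively that every model with fewer than $n$ nodes has spectral radius at most $\kappa_{n-1}$.

There is a nonempty proper set $E$ of edges that cover only edges of $E$. Call \emph{blocks} the node sets of the components of the graph $(P,E)$. There are at least $2$ and at most $n-1$ blocks. The bijection $\sigma$ maps each block into a block, so it permutes the blocks. Thus $M$ is block triangular, with diagonal submatrices of three kinds.

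The edges outside $E$ give the matrix of the model obtained by contracting $E$. The edges inside one invariant block give the matrix of the restriction of $(G,\sigma)$ to that block. These models have fewer than $n$ nodes. Finally, a block that is not invariant has at most $n/2$ nodes. So the edges inside such blocks give a matrix with row sums at most $n/2-1$, which is less than $\kappa_{n-1}$ by Lemma~\ref{numbers}. Hence $\lambda\le\kappa_{n-1}$.
\end{proof}

\section{Proof of Theorem~\ref{D}}\label{S6}
Throughout this section $(G,\sigma)$ is a simplicial model with $n\ge5$ nodes and $\lambda=\lambda(G,\sigma)>\tau_n$. By Proposition~\ref{upper} its matrix is irreducible, so the notation of Remark~\ref{standing} applies, and $c$ has valence $2$. The two components of $G\setminus\{c\}$ will be called \emph{sides}.

We say that an edge $xy$ is \emph{forked} if $\sigma(x)$ and $\sigma(y)$ lie on the same side and neither of the arcs $[c,\sigma(x)]$, $[c,\sigma(y)]$ contains the other. A forked edge causes two losses in the proof of Proposition~\ref{upper}. The inequality \eqref{edge} is strict for it, and the tree has a branching point. The first loss is large when the branching point is far from $c$, and the second when it is close to $c$. We now show that their sum is always too large.

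\begin{proposition}\label{nofork}
There are no forked edges.
\end{proposition}
\begin{proof}
Suppose that $e_0=y_1y_2$ is forked, and let $K$ be the side containing $\sigma(y_1)$ and $\sigma(y_2)$. The arcs $[c,\sigma(y_1)]$ and $[c,\sigma(y_2)]$ separate at a node $p\in K$. Let $q,q'$ be the nodes that follow $p$ on these two arcs, named so that $r(q)\le r(q')$. Put
\[
\alpha=r(p),\quad\delta=\ell_{pq},\quad\rho=r(q)=\alpha+\delta,\quad U=V-\rho^2+\delta^2,\quad\mu=\kappa_{n-1}.
\]
Then
\begin{equation}\label{short}
\lambda\,\ell_{e_0}=u(y_1)+u(y_2)-2\alpha,\qquad u(y_1),u(y_2)\ge\rho .
\end{equation}

\smallskip\noindent\emph{Step 1. A weight that vanishes at $q$.}
Let $c^*$ be a barycenter of $P\setminus\{q\}$. Define $\omega(q)=0$ and $\omega(x)=d(c^*,x)$ for $x\ne q$, and set $V^*=\|\omega\|^2>0$. By Lemma~\ref{bary}, $\omega$ is balanced at $c^*$, the point $c^*$ is not in $K$, and
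\begin{equation}\label{Vstar}
V^*\ge V-\frac{n}{n-1}\rho^2=U-\delta^2-\frac{\rho^2}{n-1}.
\end{equation}
In the rest of the proof, outer ends, the numbers $W_e$ and the load $w$ refer to $\omega$ and $c^*$. Since $c^*\notin K$, the nodes $q$ and $q'$ are the outer ends of $pq$ and $pq'$.

Let $y$ be an outer end of $e_0$. Define $v(y)=u(y)-\alpha$ and $v(x)=u(x)$ for $x\ne y$. By \eqref{short}, $v\ge0$ and
\begin{equation}\label{vnorm}
\|v\|^2=V-2\alpha u(y)+\alpha^2\le V-2\alpha\rho+\alpha^2=U .
\end{equation}
From \eqref{flow}, \eqref{edge}, \eqref{short} and \eqref{outer} we get
\begin{equation}\label{pairing}
\lambda V^*=\sum_eW_e\,\lambda\ell_e\le\langle w,u\rangle-2\alpha W_{e_0}\le\langle w,v\rangle .
\end{equation}

\smallskip\noindent\emph{Step 2. Folding two edges.}
Identify the edges $pq$ and $pq'$. We obtain a tree with $n-1$ nodes, in which $q$ and $q'$ have become a single node $\tilde q$. Give $\tilde q$ the weight $\omega(q')$ and keep the other weights. Since $\omega(q)=0$, the new weight has norm $\sqrt{V^*}$ and is still balanced at $c^*$. Its load $\tilde w$ satisfies $\tilde w(\tilde q)=w(q)+w(q')$ and agrees with $w$ at the other nodes. By Proposition~\ref{wirtinger}, $\|\tilde w\|\le\mu\sqrt{V^*}$.

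Let $\tilde v(\tilde q)=\max\{v(q),v(q')\}$, let $\tilde v=v$ at the other nodes, and put $t=\min\{v(q),v(q')\}$. Then $\langle w,v\rangle\le\langle\tilde w,\tilde v\rangle$, and $\|\tilde v\|^2\le U-t^2$ by \eqref{vnorm}. So \eqref{pairing} and the Cauchy--Schwarz inequality give
\begin{equation}\label{folded}
\lambda^2V^*\le\mu^2(U-t^2).
\end{equation}

Next, for both $z=q$ and $z=q'$ we have $\lambda\delta\le\lambda\ell_{pz}\le u(p)+v(z)$. Indeed, if $z\ne y$ this follows from \eqref{edge}. If $z=y$, then $e_0=pz$ and it follows from \eqref{short}. Hence
\begin{equation}\label{delta}
\lambda^2\delta^2\le(u(p)+t)^2\le\frac{\mu^2}{\mu^2-1}\,u(p)^2+\mu^2t^2 .
\end{equation}
Combining \eqref{Vstar}, \eqref{folded} and \eqref{delta},
\begin{equation}\label{main}
(\lambda^2-\mu^2)\,U\le\frac{\lambda^2\rho^2}{n-1}+\frac{\mu^2}{\mu^2-1}\,u(p)^2 .
\end{equation}

\smallskip\noindent\emph{Step 3. Estimating the right-hand side.}
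Note that $U=\delta^2+\sum_{x\ne q}r(x)^2$. As $r(q)\le r(q')$, the maximum of $r$ is attained on $P\setminus\{q\}$. Thus $u(p)^2\le U$.

At most $n-3$ nodes lie outside $K$. Since $r$ is balanced at $c$, their values of $r$ add up to at least $r(q)+r(q')\ge2\rho$. Taking into account these nodes, together with $p$ and $q'$,
\[
U\ge\delta^2+\alpha^2+\rho^2+\frac{4\rho^2}{n-3}\ge\Bigl(\frac32+\frac4{n-3}\Bigr)\rho^2=\frac{3n-1}{2(n-3)}\,\rho^2 .
\]
We also know that $\lambda\le\kappa_n<2n/\pi$. Dividing \eqref{main} by $U$, we obtain
\[
\lambda^2-\mu^2\le\frac{8n^2(n-3)}{\pi^2(n-1)(3n-1)}+\frac{\mu^2}{\mu^2-1}.
\]

If $n=5$, then $\mu^2=3+2\sqrt2$ and the right-hand side is less than $0.73+1.21<2$. If $n\ge6$, then $n^2(n-3)\le(n-1)^3$ shows that the first term is at most $8(n-1)/(3\pi^2)<0.271(n-1)$. Since $\mu^2\ge5+2\sqrt5$, the second term is less than $1.12<0.229(n-1)$. In all cases $\lambda^2<\mu^2+(n-1)/2=\tau_n^2$, a contradiction.
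\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
There are finitely many trees with node set $P$. So it suffices to find one, $G'$, with $\lambda(G',\sigma)>\lambda$, and to repeat the argument until a path is reached.

Since $G$ is not a path, it has at least three endpoints, and some side $K$ contains two of them. Let $a$ be a node of $K$ at maximum distance from $c$, and let $z\ne a$ be an endpoint in $K$. We claim that
\begin{equation}\label{farther}
d(a,\sigma(y))\ge d(z,\sigma(y))\quad\text{for every edge $xy$ with $\sigma(x)=z$.}
\end{equation}
Put $b=\sigma(y)$. If $b\notin K$, then $d(a,b)=r(a)+r(b)\ge r(z)+r(b)=d(z,b)$. If $b\in K$, then $b\in[c,z]$, because $xy$ is not forked and $z$ is an endpoint. In this case $d(a,b)\ge r(a)-r(b)\ge r(z)-r(b)=d(z,b)$. The claim follows.

Let $G'$ be obtained from $G$ by deleting the edge at $z$ and adding the edge $az$. Give $az$ length $0$ and keep the other lengths. Call $\ell'\neq0$ the resulting vector and $d'$ its pseudometric. Then $d'=d$ on $P\setminus\{z\}$, and $d'(z,b)=d(a,b)$ for every node $b\ne z$. By \eqref{farther}, every edge $xy\ne az$ of $G'$ satisfies
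\[
d'(\sigma(x),\sigma(y))\ge d(\sigma(x),\sigma(y))=\lambda\,\ell'_{xy}.
\]
As $\ell'_{az}=0$, we conclude from \eqref{lengths} that $M(G',\sigma)\ell'\ge\lambda\ell'$. Hence $\lambda(G',\sigma)\ge\lambda>\kappa_{n-1}$, and $M(G',\sigma)$ is irreducible by Proposition~\ref{upper}(b). But $\ell'$ is not positive, so Remark~\ref{PF} gives $\lambda(G',\sigma)>\lambda$.
\end{proof}

\section{Interval cycles with large entropy}\label{S7}
The goal of this section is to show that $H_n>\log\tau_n$ for $n\ge5$. Here the tree is the path with nodes $1,\dots,n$, and the edge joining $i$ and $i+1$ has label $i$. For a permutation $\sigma$, we write $M$ for the matrix and $\lambda(\sigma)$ for its spectral radius. Put
\[
\theta=\frac\pi n,\qquad s_i=\sin(i\theta),\qquad\beta=2\cos\theta-1=\frac{\cos(3\theta/2)}{\cos(\theta/2)}.
\]

For $A\subset\{1,\dots,n\}$, let $\partial A$ be the set of $i\in\{0,\dots,n\}$ such that exactly one of $i,i+1$ belongs to $A$. A row vector $X=(X_1,\dots,X_{n-1})$ is extended by $X_0=X_n=0$, and $X(B)$ stands for $\sum_{i\in B}X_i$. By the definition of $M$,
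\begin{equation}\label{column}
(XM)_j=X(\partial A_j)=X(\partial A_j^c),\qquad\text{where }A_j:=\sigma^{-1}\{1,\dots,j\}.
\end{equation}

A \emph{run} is an arithmetic progression of difference $2$ contained in $\{1,\dots,n\}$. Its \emph{offset} is its mean minus $(n+1)/2$. If $A$ is a run with $j$ elements and offset $o$, then $\partial A$ is the disjoint union of $A$ and $A-1$, and
\begin{equation}\label{run}
s(A)=\frac{s_j}{\sin\theta}\cos\bigl((o+\tfrac12)\theta\bigr),\qquad
s(A-1)=\frac{s_j}{\sin\theta}\cos\bigl((o-\tfrac12)\theta\bigr).
\end{equation}
In particular,
\begin{equation}\label{run2}
s(\partial A)=\frac{\cos(o\theta)}{\sin(\theta/2)}\,s_j=
\begin{cases}\kappa_ns_j&\text{if }o=\pm1/2,\\ \kappa_n\beta s_j&\text{if }o=\pm3/2.\end{cases}
\end{equation}

We begin with odd $n\ge3$. List the odd nodes by increasing distance from $n/2$, and the even nodes by increasing distance from $n/2+1$. One of these lists starts with the midpoint $(n+1)/2$. Let $\gamma_n$ send that list to $1,2,3,\dots$ and the other list to $n,n-1,n-2,\dots$. For instance, $\gamma_5=(2,4,1,5,3)$ and $\gamma_7=(5,3,7,1,6,2,4)$. Up to reflection, $\gamma_n$ is the cycle of Geller and Tolosa \cite{GT}, introduced in \cite{mn} for $n\equiv1\pmod4$.

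\begin{lemma}\label{odd}
For odd $n\ge3$ we have $\lambda(\gamma_n)=\nu_n>\kappa_n\cos(\theta/2)$.
\end{lemma}
\begin{proof}
For each $j$, either $A_j$ or its complement is an initial segment of one of the two lists, and hence a run. If $j$ is odd, this run has offset $0$. If $j$ is even, it has offset $-1$ when its nodes are odd and offset $1$ when they are even.

Let $X_i=as_i$ for odd $i$ and $X_i=bs_i$ for even $i$. By \eqref{column}, \eqref{run} and $s_{n-j}=s_j$,
\[
2\sin(\theta/2)\,(XM)_j=\begin{cases}(a+b)s_j&\text{if $j$ is odd,}\\(a+\beta b)s_j&\text{if $j$ is even.}\end{cases}
\]
Take for $(a,b)$ a positive eigenvector of $\left(\begin{smallmatrix}1&1\\1&\beta\end{smallmatrix}\right)$. Its eigenvalue is $\cos\theta+\sqrt{1+(1-\cos\theta)^2}$, so $XM=\nu_nX$. Since $X$ is positive, $\lambda(\gamma_n)=\nu_n$. Finally, $\nu_n>(1+\cos\theta)/(2\sin(\theta/2))=\kappa_n\cos(\theta/2)$.
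\end{proof}

Now let $n=2m\ge4$. For $1\le i\le m$ and $\varepsilon=\pm1$, denote the node $\frac{n+1}2+\varepsilon(i-\frac12)$ by $(i,\varepsilon)$, and call $i$ its \emph{level}. The sign $(-1)^i\varepsilon$ distinguishes the odd nodes from the even ones. The permutations of \cite{GZ,K1,K2} are
\[
\varphi_n^\pm(i,\varepsilon)=\bigl(m+1-i,\ \pm(-1)^i\varepsilon\bigr).
\]
They are not cyclic for $n>4$. We will join their cycles by adjacent transpositions, as in the patching method of Gilmore and Gomory \cite{GG}. For even $m$, the result is a cycle of the kind studied in \cite{KS}.

\begin{lemma}\label{even}
For even $n\ge4$ we have $\lambda(\varphi_n^\pm)=\kappa_n$, and there is a cyclic permutation $\psi_n$ with $\lambda(\psi_n)\ge\kappa_n\cos\theta$.
\end{lemma}
\begin{proof}
Let $\varphi=\varphi_n^\pm$. For $j\le m$, the set $A_j$ consists of the nodes of one parity with levels $1,\dots,j$. This is a run of offset $\pm1/2$. For $j>m$ the same is true of $A_j^c$, with $n-j$ in place of $j$. By \eqref{column} and \eqref{run2}, $sM=\kappa_ns$. So $\lambda(\varphi)=\kappa_n$.

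Note that $\varphi^2(i,\varepsilon)=(i,(-1)^{m+1}\varepsilon)$. Let $L_i$ be the set of nodes of level $i$ or $m+1-i$. We choose a set $J$ of edges as follows.

\smallskip\noindent\emph{Case 1. $m=2k$.}
The cycles of $\varphi$ are $L_1,\dots,L_k$. For $1\le j<k$, put in $J$ the edge $j$ if $j$ is odd and the edge $n-j$ if $j$ is even. This edge joins $L_j$ to $L_{j+1}$.

\smallskip\noindent\emph{Case 2. $m=2k+1$.}
Each of $L_1,\dots,L_k$ consists of two cycles of length $2$. Choose the sign in $\varphi$ so that $L_{k+1}$ is one cycle. Let $J$ consist of the $2k$ odd labels different from $m$. These edges join the levels $i$ and $i+1$ for every even $i$, in both halves of the path. For $i\le k$, one of the numbers $i$ and $m-i$ is even. Hence both cycles in $L_i$ are joined to $L_{i+1}$.

\smallskip
In both cases, $J$ forms a spanning tree on the set of cycles of $\varphi$. Also, $J$ contains no two consecutive labels, and none of $m-1,m,m+1$. Let $\eta$ be the product of the disjoint transpositions $(j\ \,j+1)$ with $j\in J$, and set $\psi_n=\eta\circ\varphi$. Composing with a transposition of points from two different cycles merges these cycles. Therefore $\psi_n$ is cyclic.

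From now on, $M$ and $A_j$ refer to $\psi_n$. Let $X_i=\beta s_i$ for $i\in J$ and $X_i=s_i$ otherwise. Fix $j\le m$; for $j>m$ one argues in the same way with $A_j^c$. If $j\notin J$, then $A_j$ is the same run as for $\varphi$. If $j\in J$, then $A_j$ consists of the nodes of one parity with levels $1,\dots,j-1,j+1$, which is a run of offset $\pm3/2$. In either case, \eqref{run2} gives $s(\partial A_j)=\kappa_nX_j$.

The set $\partial A_j$ consists of consecutive integers and contains one of $m-1,m,m+1$. Hence moving one step towards $m$ maps $J\cap\partial A_j$ injectively into $\partial A_j\setminus J$, and it increases the value of $s$. Thus $s(J\cap\partial A_j)\le\frac12s(\partial A_j)$, and
\[
(XM)_j=X(\partial A_j)\ge\frac{1+\beta}2\,s(\partial A_j)=(\kappa_n\cos\theta)\,X_j .
\]
The result follows from Remark~\ref{PF}.
\end{proof}

\begin{proposition}\label{lower}
For every $n\ge5$ we have $H_n>\log\tau_n$.
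\end{proposition}
\begin{proof}
For odd $n$, Lemma~\ref{odd} gives $\lambda(\gamma_n)^2>\kappa_n^2-\cos^2(\theta/2)>\kappa_n^2-1$. For even $n$, Lemma~\ref{even} gives $\lambda(\psi_n)^2\ge\kappa_n^2-4\cos^4(\theta/2)>\kappa_n^2-4$. By Lemma~\ref{numbers}, this settles all odd $n\ge5$ and all even $n\ge14$.

For each of the four remaining periods, the table lists a cyclic permutation $\sigma$, lengths $\ell$, the vector $M\ell$ computed from \eqref{lengths}, and a number $t$ with $M\ell\ge t\ell$.
\[
\begin{array}{c|l|c|c}
n&&t&\tau_n\\ \hline
6&\sigma=(3,6,2,5,1,4)&3.5&<3.47\\
&\ell=(7,10,8,10,7)&&\\
&M\ell=(25,35,28,35,25)&&\\ \hline
8&\sigma=(4,6,1,8,2,7,3,5)&4.9&<4.77\\
&\ell=(4,10,13,12,11,9,5)&&\\
&M\ell=(23,50,64,60,55,45,25)&&\\ \hline
10&\sigma=(6,4,10,3,9,2,8,1,7,5)&6.1&<6.06\\
&\ell=(19,49,59,56,64,56,59,49,19)&&\\
&M\ell=(120,303,362,343,392,343,362,303,120)&&\\ \hline
12&\sigma=(6,8,4,11,1,12,2,10,3,9,5,7)&7.4&<7.35\\
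&\ell=(4,10,15,19,20,19,17,16,14,9,5)&&\\
&M\ell=(36,75,114,143,148,144,130,120,106,72,39)&&
\end{array}
\]
In each case $\lambda(\sigma)\ge t>\tau_n$ by Remark~\ref{PF}.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{S8}
We prove a slightly more general statement, which will also be used for Theorem~\ref{C}.

\begin{proposition}\label{both}
Let $P$ be a set of $n\ge3$ points of a tree $T$ that is not contained in an interval, and let $\sigma$ be a permutation of $P$. There are a continuous extension $f\colon T\to T$ of $\sigma$ and an interval pattern $\mathcal I$, given by a permutation of $n$ points, such that $h(f)<h(\mathcal I)$. If $\sigma$ is cyclic, $\mathcal I$ can be taken $n$-periodic.
\end{proposition}
\begin{proof}
If $n=3$, then $P$ is the set of endpoints of a star, and $\sigma$ extends to a periodic homeomorphism of this star. Precomposing with the retraction onto the star gives a map $f$ with $h(f)=0$. Take $\mathcal I=\gamma_3$, whose entropy is $\log\nu_3>0$.

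Let $n\ge4$. By Lemma~\ref{simplicial}, there is an extension with $h(f)=\log\lambda(G,\sigma)$, where $G$ is not a path. If $n=4$, then $G$ is a star and each edge covers at most two edges. So $\lambda(G,\sigma)\le2<\kappa_4$, and by Lemma~\ref{even} we can take for $\mathcal I$ the cycle $\varphi_4^+=(2,4,1,3)$.

Finally, let $n\ge5$. If $\lambda(G,\sigma)\le\tau_n$, Proposition~\ref{lower} provides an $n$-periodic interval pattern with larger entropy. If $\lambda(G,\sigma)>\tau_n$, take for $\mathcal I$ the pattern of the model $(L,\sigma)$ given by Theorem~\ref{D}. It is $n$-periodic when $\sigma$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The second statement is the cyclic case of Proposition~\ref{both}. The entropy of a pattern is at most that of any of its models. So every $n$-periodic pattern that is not an interval pattern has entropy smaller than $H_n$, and the first statement follows.
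\end{proof}

\section{Proof of Corollary~\ref{B} and Theorem~\ref{C}}\label{S9}
We now bring in the known results for the interval. Statement (a) below is due to Geller and Tolosa \cite{GT} and Geller and Weiss \cite{GW}, and statement (b) to King and Strantzen \cite{KS}.

\begin{theorem}\label{known}
Let $n\ge3$.
\begin{enumerate}
\item If $n$ is odd, the cycle $\gamma_n$ and its reflection are the only permutations of $\{1,\dots,n\}$ with maximum entropy.
\item If $n$ is a multiple of $4$, the cycles of period $n$ constructed in \cite{KS} have entropy $H_n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{B}]
Statements (a) and (b) follow from Theorem~\ref{A}, Theorem~\ref{known} and Lemma~\ref{odd}. The maximum in (c) is $H_n$ by Theorem~\ref{A}. Its upper bound is Proposition~\ref{upper}, and its lower bound comes from Lemmas~\ref{odd} and~\ref{even}. Both bounds are $\log(2n/\pi)+O(n^{-2})$.
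\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{both}, a pattern of maximum entropy among those given by permutations of $n$ points is an interval pattern. So (a) follows from Theorem~\ref{known}(a) and Lemma~\ref{odd}.

Let $n=2m$. By Proposition~\ref{upper} and Lemma~\ref{even}, the maximum is $\log\kappa_n$, and $\varphi_n^\pm$ attain it. That no other permutation of the interval does so is due to King \cite{K2}. We include a short argument, in the notation of Section~\ref{S7}.

Let $A$ be a set of $j\le m$ nodes. The set $\partial A$ determines $A$, and its cardinality is even and at most $2j$. Hence $s(\partial A)$ is largest exactly when $\partial A$ is $\{m-j,\dots,m+j-1\}$ or $\{m-j+1,\dots,m+j\}$, that is, when $A$ is a run of offset $\pm1/2$. By \eqref{column} and \eqref{run2}, $sM\le\kappa_ns$ for every permutation $\sigma$.

Suppose that $\lambda(\sigma)=\kappa_n$. Then $M$ is irreducible by Proposition~\ref{upper}(b), so $sM=\kappa_ns$ by Remark~\ref{PF}. Consequently, all the sets
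\[
A_1\subset\dots\subset A_m\qquad\text{and}\qquad A_{n-1}^c\subset\dots\subset A_m^c
\]
are runs of offset $\pm1/2$. Each parity class contains only one such run of each size. Therefore $\sigma$ is determined by the parity of $\sigma^{-1}(1)$, and it is one of $\varphi_n^\pm$.
\end{proof}

\end{document}
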